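\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{\it Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\dind}{dind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\title[Manakov Integrals and Bordered Determinants]{Manakov Integrals, Bordered Determinants and Geodesic Flows on Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=14pt

\begin{abstract}
We give an elementary proof of the theorem of Dragovi\'c, Gaji\'c and
Jovanovi\'c that the geodesic flows of the Manakov metrics on
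$SO(n)/SO(k_1)\times\dots\times SO(k_r)$ are Liouville integrable
whenever $k_1+\dots+k_r\le n$. The proof is an induction on $n$, whose
step is the expansion of the spectral determinant along its last row and
column. The same step gives the completeness of the integrals of a
symmetric rigid body.
\end{abstract}

\maketitle

\section{Introduction}

In 1976 Manakov \cite{Ma} observed that the motion of a free
$n$-dimensional rigid body preserves the spectrum of a matrix pencil
$M+\lambda A$. Two years later Mishchenko and Fomenko \cite{MF} showed
that the resulting integrals suffice for integrability if $A$ has simple
spectrum. When eigenvalues of $A$ collide, some of the integrals become
dependent, while the system gains a symmetry and descends to a homogeneous
space of $SO(n)$. The main theorem of Dragovi\'c, Gaji\'c and Jovanovi\'c
\cite{DGJ1} says that the surviving integrals are exactly as many as the
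reduced system needs. Here we count them one row of $M$ at a time.

\subsection{Complete Sets of Functions}
For a set $\mathcal F$ of functions on a Poisson manifold, let $F_x$ be
the span of their differentials at $x$. The generic dimensions of $F_x$
and of the kernel of the Poisson tensor restricted to $F_x$ are denoted by
$\ddim\mathcal F$ and $\dind\mathcal F$. A subset
$\mathcal F^0\subset\mathcal F$ is {\it complete} if
$$
\ddim\mathcal F^0+\dind\mathcal F^0=\ddim\mathcal F+\dind\mathcal F .
$$
The right-hand side is twice the dimension of a maximal isotropic subspace
of $F_x$. So completeness means that, for a generic $x$, the space $F^0_x$
contains a maximal isotropic subspace of $F_x$.

A Hamiltonian system is {\it integrable in the noncommutative sense} if it
has a set of integrals which is complete among all smooth functions. It is
{\it Liouville integrable} if this set can be chosen commutative. We write
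$+$ for the union of sets of functions.

\subsection{Homogeneous Spaces}
We equip $\so(n)$ with the scalar product
$\langle X,Y\rangle=-\frac12\tr(XY)$ and the standard orthonormal basis
$E_i\wedge E_j$, $i<j$. The Lie--Poisson tensor at $M\in\so(n)$ is
$$
\Lambda_M(\xi,\eta)=-\langle M,[\xi,\eta]\rangle .
$$
Its rank equals $\rank\ad_M$, the dimension of the adjoint orbit
$\mathcal O(M)$. For a linear subspace $W\subset\so(n)$ we put
$$
\omega(W)=\tfrac12\max_{M\in W}\dim\mathcal O(M).
$$

Let $H\subset SO(n)$ be a closed subgroup with Lie algebra $\mathfrak h$,
and let $\mathfrak p=\mathfrak h^\perp$. Restriction to the fibre over the
base point identifies the $SO(n)$-invariant functions on $T^*(SO(n)/H)$
that are polynomial in momenta with the algebra $\R[\mathfrak p]^H$ of
$\Ad_H$-invariant polynomials on $\mathfrak p$. The canonical bracket
becomes
$$
\{f,g\}_{\mathfrak p}(M)=\Lambda_M(\nabla f(M),\nabla g(M)),
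\qquad M\in\mathfrak p,
$$
with gradients taken in $\mathfrak p$ (Thimm \cite{Th}).

Further integrals come from the momentum mapping
$\Phi:T^*(SO(n)/H)\to\so(n)$. As in \cite{DGJ1}, let $\mathcal A$ be any
commutative set of polynomials on $\so(n)$ which gives
$\frac12\dim\mathcal O$ independent functions on each adjoint orbit
$\mathcal O$ in the image of $\Phi$. For instance, the invariant
polynomials of the algebras $\so(2)\subset\so(3)\subset\dots\subset\so(n)$
have this property on every adjoint orbit. (See \cite{PY} for complex
orbits; a real orbit is Zariski dense in the complex one.)

\subsection{The Manakov Integrals and Metrics}
Let $A=\diag(a_1,\dots,a_n)$ be a real matrix with $r$ distinct
eigenvalues, of multiplicities $k_1,\dots,k_r$. We list equal entries
consecutively, so that $\{1,\dots,n\}$ is cut into $r$ intervals, called
{\it blocks}. Put $SO(n)_A=SO(k_1)\times\dots\times SO(k_r)$. The
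orthogonal complement of its Lie algebra $\so(n)_A$ is
$$
\mathfrak v=\{M\in\so(n)\,\vert\, M_{ij}=0 \text{ whenever } a_i=a_j\}.
$$
Blocks of length one are allowed, so the quotients with
$k_1+\dots+k_r<n$ are included by adding trivial factors $SO(1)$.

The {\it Manakov integrals} are the $SO(n)_A$-invariant polynomials
$$
\mathcal L=\{\tr(M+\lambda A)^k\,\vert\, k=1,\dots,n,\ \lambda\in\R\}.
$$
Their restrictions to a subspace $W$ form the set $\mathcal L_W$. Let
$B=\diag(b_1,\dots,b_n)$ be constant on each block, and put
$$
\mathcal H_{A,B}(M)=\frac12\sum_{i<j,\ a_i\ne a_j}
\frac{b_i-b_j}{a_i-a_j}\,M_{ij}^2 .
$$
If all the coefficients are positive, this is the Hamiltonian of an
invariant metric $ds^2_{A,B}$ on $SO(n)/SO(n)_A$, the {\it Manakov
metric}. The choice $B=A$ gives the normal metric.

\subsection{Earlier Proofs}
The completeness of $\mathcal L_{\mathfrak v}$ is Theorem 3 of
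\cite{DGJ1} (we use the numbering of the preprint). The argument there
rests on a pencil of Poisson brackets on $\mathfrak{gl}(n)$, on Bolsinov's
criterion \cite{Bo} and, when one block is large, on a reduction theorem
of Mykytyuk. It applies at points of $\mathfrak v$ a relation obtained
only for generic points of $\so(n)$, and this step was later found to need
justification (see \cite{DGJ2, My}).

A full proof was given by Mykytyuk \cite{My}. He embeds the space in a
flag manifold of $U(n)$, and uses the bi-Poisson completeness theorem of
\cite{MP} together with Kostant's results on regular elements.
Dragovi\'c, Gaji\'c and Jovanovi\'c \cite{DGJ2} gave a direct proof, by
computing the gradients at a tridiagonal matrix. It requires a
combinatorial assumption on $(k_1,\dots,k_r)$, which fails, for example,
for $(3,3,3)$.

The proof below covers all multiplicities. It uses no theory of Poisson
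pencils and no reduction theorem, and it does not assume the case of
simple spectrum. Two of its ideas are old. Passing from $\so(n-1)$ to
$\so(n)$ is the principle of the Gelfand--Tsetlin systems and of Thimm's
method \cite{Th}, which Vinberg \cite{Vi} related to the shift of argument
by a limiting process. We use the chain only to estimate a rank, and keep
the integrals as they are. Testing independence at a bordered sum of
$2\times2$ matrices goes back to Mishchenko's work on the quadratic
integrals (\cite{Mi}, see the account in \cite{DGJ2}). For a recent direct
count of integrals of a different system with repeated parameters, see
\cite{He}.

\subsection{Outline of the Paper}
Section 2 recalls, with proofs, the standard facts that reduce
integrability to a count of independent functions. The count, which is the
new part, is made in Section 3 and proves the main theorem. In Section 4
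the same induction, with one more case, gives the other two completeness
theorems of \cite{DGJ1}.

\section{Invariant Integrals}

The two lemmas of this section are known; see \cite{BJ1, BJ2} and
\cite{Ma, MF}. Both use the relations
\begin{equation}\label{orth}
\Lambda_M(\mathfrak h,\mathfrak h)=0,\qquad
\Lambda_M(\nabla f(M),\mathfrak h)=0,\qquad M\in\mathfrak p,
\end{equation}
where $f$ is any $\Ad_H$-invariant function on $\mathfrak p$ or on
$\so(n)$. The first holds because $M\perp\mathfrak h$. The second is the
infinitesimal form of the invariance of $f$.

\begin{lemma}\label{criterion}
Let $\mathcal F\subset\R[\mathfrak p]^H$. Suppose that, for a generic
$M\in\mathfrak p$, the span of the gradients of $\mathcal F$ contains a
$\Lambda_M$-isotropic subspace of dimension at least
$\dim\mathfrak p-\omega(\mathfrak p)$. Then $\mathcal F$ is a complete
subset of $\R[\mathfrak p]^H$. If $\mathcal F$ is also commutative, then
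$\mathcal F+\Phi^*(\mathcal A)$ is a complete commutative set on
$T^*(SO(n)/H)$.
\end{lemma}

\noindent{\it Proof.}
Let $M$ be generic, and let $F\subset\mathfrak p$ be an isotropic subspace
of the span of the gradients of all invariants. By (\ref{orth}),
$F\oplus\mathfrak h$ is isotropic in $\so(n)$. Since $\Lambda_M$ has rank
$2\omega(\mathfrak p)$, we get
$\dim F\le\dim\mathfrak p-\omega(\mathfrak p)$. This proves the first
assertion.

Let $\mathcal F$ be commutative. Then so is
$\mathcal F+\Phi^*(\mathcal A)$, because $\Phi$ is a Poisson map whose
components commute with invariant functions. Consider the $SO(n)$-orbit of
$M$ in $T^*(SO(n)/H)$. At each of its points $\mathcal F$ has
$\dim\mathfrak p-\omega(\mathfrak p)$ independent differentials, all
vanishing along the orbit. On the other hand, $\Phi$ maps this orbit
submersively onto $\mathcal O(M)$. So at some point of it
$\Phi^*(\mathcal A)$ has $\omega(\mathfrak p)$ differentials that are
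independent along the orbit. Altogether we have
$\dim\mathfrak p=\dim SO(n)/H$ functions independent at one point and, by
analyticity, on an open dense set. $\Box$

\begin{lemma}\label{commute}
If $H\subset SO(n)_A$, then $\mathcal L_{\mathfrak p}$ is a commutative
subset of $\R[\mathfrak p]^H$. Moreover, $\mathcal H_{A,B}$ is a linear
combination of functions from $\mathcal L$ and of the squared norms of the
projections of $M$ to $\so(k_1),\dots,\so(k_r)$.
\end{lemma}

\noindent{\it Proof.}
Let $X=(M+\lambda A)^i$ and $Y=(M+\mu A)^j$. The affine function
$t\mapsto\tr((M+tA)[X,Y])$ vanishes at $t=\lambda$ and at $t=\mu$, and
$[X,Y]=0$ if $\lambda=\mu$. Hence $\tr(M[X,Y])=0$ in all cases. The
gradients of $\mathcal L$ are multiples of the matrices $X-X^T$, and
$X^T=\pm(M-\lambda A)^i$. Thus $\mathcal L$ is commutative on $\so(n)$. By
(\ref{orth}), projecting the gradients to $\mathfrak p$ does not change
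the brackets at $M\in\mathfrak p$.

For $1\le k<n$, the coefficient of $\lambda^{k-1}$ in
$\tr(M+\lambda A)^{k+1}$ is
$$
-(k+1)\sum_{i<j}\big(a_i^{k-1}+a_i^{k-2}a_j+\dots+a_j^{k-1}\big)M_{ij}^2 .
$$
Up to a combination of the squared norms, this is
$-2(k+1)\mathcal H_{A,A^k}$. Finally, $\mathcal H_{A,B}$ is linear in $B$,
it vanishes for $B=I$, and $B$ is a linear combination of
$I,A,\dots,A^{r-1}$. $\Box$

\section{Geodesic Flows on $SO(n)/SO(k_1)\times\dots\times SO(k_r)$}

\subsection{Completeness of the Manakov Integrals}

\begin{theorem}\label{main}
{\rm (\cite{DGJ1, My})} Let $k_1,\dots,k_r$ be arbitrary.

{\rm (i)} The set $\mathcal L_{\mathfrak v}$ is commutative and complete
in $\R[\mathfrak v]^{SO(n)_A}$.

{\rm (ii)} Every metric $ds^2_{A,B}$ on $SO(n)/SO(n)_A$, in particular the
normal one, has a Liouville integrable geodesic flow. A complete
commutative set of integrals, polynomial in momenta, is
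$\mathcal L_{\mathfrak v}+\Phi^*(\mathcal A)$.
\end{theorem}

A set containing a complete set is complete, so we also have:

\begin{corollary}
These flows are integrable in the noncommutative sense, with the complete
set of integrals $\mathcal L_{\mathfrak v}+\Phi^*(\R[\so(n)])$.
\end{corollary}

For a linear subspace $W\subset\so(n)$ define
$$
d(W)=\max_{M\in W}\ \dim\Span\{\pr_{\mathfrak v}\nabla f(M)\,\vert\,
f\in\mathcal L\},\qquad s(W)=d(W)+\omega(W).
$$
Both $d(W)$ and $2\omega(W)$ are maximal ranks of matrices depending
polynomially on $M$, so they are attained at a generic $M\in W$. Our aim
is the inequality $s(\mathfrak v)\ge\dim\mathfrak v$.

Write $\so(n)=\so(n-1)\oplus\R^{n-1}$ according to
$$
M=(M',x)=\begin{pmatrix} M' & x\\ -x^T & 0\end{pmatrix},
$$
and mark by a prime all objects attached to $\so(n-1)$ and
$A'=\diag(a_1,\dots,a_{n-1})$. Put $m=n-k_r$, so that $1,\dots,m$ are the
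indices outside the last block. Then
$$
\mathfrak v=\mathfrak v'\oplus\R^m,
$$
where $\R^m\subset\R^{n-1}$ is spanned by the first $m$ basis vectors. By
a {\it pairing in} a subspace $W'\subset\so(n-1)$ we mean a collection of
disjoint pairs $\{i,j\}\subset\{1,\dots,n-1\}$ with $E_i\wedge E_j\in W'$.
For $W'=\mathfrak v'$ the condition is that no pair lies within a block.
The induction step is the following lemma, proved in the next subsection.

\begin{lemma}\label{border}
Let $W'\subset\so(n-1)$ and $W\subset\so(n)$ be subspaces with
$W'\oplus\R^m\subset W$. Suppose a pairing in $W'$ has $\rho$ pairs, of
which $\rho_0$ have both indices greater than $m$.

{\rm (i)} We have $s(W)\ge s'(W')+\rho$.

{\rm (ii)} If the pairs cover $\{1,\dots,n-1\}$, except possibly for one
index $j\le m$, then $s(W)\ge s'(W')+m+\rho_0$.
\end{lemma}

\noindent{\it Proof of Theorem \ref{main}.}
By Lemma \ref{commute}, the set $\mathcal L_{\mathfrak v}$ is commutative
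and its linear span contains the Hamiltonian. At a generic point its
gradients span an isotropic space of dimension $d(\mathfrak v)$. By Lemma
\ref{criterion}, both assertions therefore follow from
$$
s(\mathfrak v)\ge\dim\mathfrak v .
$$
We prove this for all $A$ by induction on $n$, the case $n=1$ being
trivial. Conjugating by a permutation matrix, we may assume that the last
block is a longest one. It suffices to show that
$s(\mathfrak v)\ge s'(\mathfrak v')+m$.

If $k_r>m$, pair $i$ with $i+m$ for $1\le i\le m$. As $2m\le n-1$, this is
a pairing in $\mathfrak v'$ with $m$ pairs, and Lemma \ref{border}(i)
applies.

If $k_r\le m$, put $N=[n/2]$, so that $k_r\le N\le m$. Pair $i$ with $i+N$
for $1\le i\le n-1-N$. Blocks are intervals of at most $N$ indices, so
this is a pairing in $\mathfrak v'$. It covers all of $1,\dots,n-1$ when
$n$ is odd, and all but $N$ when $n$ is even. Hence Lemma \ref{border}(ii)
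applies. $\Box$

\subsection{The Bordered Determinant}
We now prove Lemma \ref{border}. The space $W'$ contains the matrices
$$
M_0=\sum c_{ij}\,E_i\wedge E_j,\qquad c_{ij}\ne0,
$$
where the sum is taken over the given pairs. They have rank $2\rho$.

\smallskip
\noindent{\it Step 1: the orbits.}
Since $[(M',0),(\xi,y)]=([M',\xi],M'y)$, we have
$\rank\ad_{(M',0)}=\rank\ad_{M'}+\rank M'$. Both terms on the right are
maximal at a generic $M'\in W'$, whence
\begin{equation}\label{orbits}
\omega(W)\ge\omega'(W')+\rho .
\end{equation}

\smallskip
\noindent{\it Step 2: the old integrals.}
Consider $P=\det(M+\lambda A+\mu I)$ as a polynomial in $\lambda,\mu$. By
Newton's identities, the gradients of its coefficients span the same space
as those of $\mathcal L$. So $d(W)$ is the maximal rank on $W$ of the
Jacobi matrix $J$ of these coefficients with respect to the coordinates on
$\mathfrak v$. Adding a scalar matrix to $A$ amounts to a linear change of
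$\lambda,\mu$ and affects neither $d$ nor $d'$. We may thus assume that
$a_n=0$, and then $a_1,\dots,a_m\ne0$.

Expansion along the last row and column gives
$$
P=\mu P'+x^T\adj(M'+\lambda A'+\mu I)\,x,
$$
where $\adj$ denotes the adjugate matrix. The coefficients of the
monomials divisible by $\mu$ are those of $P'$, up to terms quadratic in
$x$. The remaining coefficients are those of
$$
q(\lambda)=x^T\adj(M'+\lambda A')\,x .
$$
Let $Q(M',x)$ be the Jacobi matrix of the coefficients of $q$ with respect
to $x_1,\dots,x_m$. Split the rows of $J$ into the two groups just
described, and its columns according to
$\mathfrak v=\mathfrak v'\oplus\R^m$. For $M'\in W'$ and $x\in\R^m$ we get
$$
J(M',\varepsilon x)=
\begin{pmatrix}
J'(M')+O(\varepsilon^2) & O(\varepsilon)\\
O(\varepsilon^2) & \varepsilon\,Q(M',x)
\end{pmatrix}.
$$
Divide the lower rows by $\varepsilon$ and let $\varepsilon\to0$. The rank
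cannot increase in the limit, so $d(W)\ge\rank J'(M')+\rank Q(M',x)$.
Taking $(M',x)$ generic, we obtain
\begin{equation}\label{ranks}
d(W)\ge d'(W')+\max_{W'\oplus\R^m}\rank Q .
\end{equation}
Together with (\ref{orbits}), this proves (i).

\smallskip
\noindent{\it Step 3: the new integrals.}
Under the hypothesis of (ii), the pairs and the unpaired index, if there
is one, partition $\{1,\dots,n-1\}$. Choose one index from each part
contained in $\{1,\dots,m\}$, and let $\nu$ be the number of chosen
indices. The other indices $\le m$ lie one in each of the $\rho-\rho_0$
pairs that meet $\{1,\dots,m\}$. Thus $\rho+\nu=m+\rho_0$. By
(\ref{orbits}) and (\ref{ranks}), it remains to find a point where
$\rank Q\ge\nu$.

Take $M'=M_0$, and put $x_j=1$ for the chosen indices and $x_j=0$
otherwise. The matrix $C=M_0+\lambda A'$ is the direct sum of the matrices
$$
\begin{pmatrix}\lambda a_i & c_{ij}\\ -c_{ij} & \lambda a_j\end{pmatrix}
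$$
and, possibly, of one entry $\lambda a_j$ with $a_j\ne0$. In particular,
$\det C$ is a nonzero polynomial in $\lambda$, and
$q=\det C\cdot x^TC^{-1}x$. No part contains two chosen indices, so for a
chosen $j$ we have
$$
\frac{1}{2\det C}\,\frac{\partial q}{\partial x_j}=(C^{-1})_{jj}=
\begin{cases}
\dfrac{\lambda a_i}{c_{ij}^2+\lambda^2a_ia_j} & \text{if $j$ is paired with $i$},\\[3mm]
\dfrac{1}{\lambda a_j} & \text{if $j$ is unpaired}.
\end{cases}
$$
Here $i,j\le m$, so $a_i,a_j\ne0$. Select the $c_{ij}$ so that the numbers
$c_{ij}^2/(a_ia_j)$ occurring here are distinct. Then each of these $\nu$
rational functions has a complex pole that none of the others has. Hence
the $\nu$ polynomials $\partial q/\partial x_j$ are linearly independent.
Their coefficient vectors are columns of $Q$, so $\rank Q\ge\nu$. $\Box$

\begin{remark}{\rm
Take the multiplicities $(3,3,3)$, not covered in \cite{DGJ2}. The first
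step has $m=6$ and the pairs $\{1,5\}$, $\{2,6\}$, $\{3,7\}$, $\{4,8\}$,
so $\rho=4$ and $\nu=2$. For $n=9,8,\dots,2$ the values of $\rho$ are
$4,3,3,2,2,1,1,0$, and those of $\nu$ are $2,2,1,2,1,1,1,1$. We get
$\omega(\mathfrak v)\ge16$ and $d(\mathfrak v)\ge11$, while
$\dim\mathfrak v=27$.}
\end{remark}

\section{Examples: Symmetric Rigid Bodies and Stiefel Manifolds}

Divide the blocks into two classes, either of which may be empty. Let
$SO(n)_A=H\times K$ and $\so(n)_A=\mathfrak h\oplus\mathfrak k$ be the
corresponding decompositions, so that
$\mathfrak p=\mathfrak k\oplus\mathfrak v$. We regard functions on
$\mathfrak k$ as functions on $\mathfrak p$ by means of the orthogonal
projection. Let $\mathcal K$ be the set of linear functions on
$\mathfrak k$.

\begin{theorem}\label{general}
{\rm (\cite[Theorems 1 and 4]{DGJ1})}
{\rm (i)} The set $\mathcal L_{\mathfrak p}+\mathcal K$ is complete in
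$\R[\mathfrak p]^H$. In particular, $\mathcal L$ and the linear functions
on $\so(n)_A$ together form a complete set on $\so(n)$.

{\rm (ii)} For every complete commutative set $\mathcal K^0$ on
$\mathfrak k$, the set $\mathcal L_{\mathfrak p}+\mathcal K^0$ is
commutative and complete.
\end{theorem}

In (ii), if $\mathcal K^0$ is only smooth, completeness is understood
among smooth invariant functions. The first assertion of Lemma
\ref{criterion} holds for these as well, since (\ref{orth}) does.

\medskip
\noindent{\it Proof.}
Put $\omega_K=\frac12(\dim\mathfrak k-\rank\mathfrak k)$. We claim that
\begin{equation}\label{count}
s(\mathfrak p)\ge\dim\mathfrak v+\omega_K .
\end{equation}
For $r=1$ this is clear, as $\mathfrak v=0$ and $\mathfrak p=\mathfrak k$
is $0$ or $\so(n)$. For $r>1$ we use induction on $n$, the blocks of $A'$
keeping their classes. Note that
$\mathfrak p'\oplus\R^m\subset\mathfrak p$.

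If some blocks belong to $H$, put a longest of them last. In either case
of the proof of Theorem \ref{main}, no pair lies within a block of $H$, so
the pairs form a pairing in $\mathfrak p'$. Thus
$s(\mathfrak p)\ge s'(\mathfrak p')+m$, while $\omega_K=\omega_K'$.

If all blocks belong to $K$, then $\mathfrak p'=\so(n-1)$, and we take the
pairs $\{n-2,n-1\}$, $\{n-4,n-3\}$, and so on. Only the index $1\le m$ can
stay unpaired, and $\rho_0=[(k_r-1)/2]=\omega_K-\omega_K'$. Lemma
\ref{border}(ii) completes the proof of (\ref{count}).

Now let $M\in\mathfrak p$ be generic, and let $L$ be the span of the
gradients of $\mathcal L_{\mathfrak p}$ at $M$. Let $U$ be a maximal
$\Lambda_M$-isotropic subspace of $\mathfrak k$; in case (ii) take the one
spanned by the gradients of $\mathcal K^0$. Then
$\dim U=\dim\mathfrak k-\omega_K$. The Manakov integrals commute and are
$K$-invariant, so $\Lambda_M(L,L+\mathfrak k)=0$. Hence $L+U$ is
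isotropic, and by (\ref{count})
$$
\dim(L+U)\ge d(\mathfrak p)+\dim\mathfrak k-\omega_K
\ge\dim\mathfrak p-\omega(\mathfrak p).
$$
Both assertions follow from Lemma \ref{criterion}. $\Box$

\begin{corollary}
Let $\mathcal H_K$ be a positive definite quadratic form on $\mathfrak k$
whose Euler equations have a complete commutative set $\mathcal K^0$ of
polynomial integrals. Then the system on $T^*(SO(n)/H)$ with the invariant
Hamiltonian $\mathcal H_{A,B}+\mathcal H_K$ is Liouville integrable, with
the integrals $\mathcal L_{\mathfrak p}+\mathcal K^0+\Phi^*(\mathcal A)$.
\end{corollary}

\noindent{\it Proof.}
By Lemma \ref{commute}, the restriction of $\mathcal H_{A,B}$ to
$\mathfrak p$ is a combination of Manakov integrals and Casimir functions
of $\mathfrak k$. The Manakov integrals commute with all functions on
$\mathfrak k$, so the listed functions are integrals. By the proof of
Theorem \ref{general}, Lemma \ref{criterion} applies to
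$\mathcal L_{\mathfrak p}+\mathcal K^0$. $\Box$

\medskip
For trivial $H$ these Hamiltonians define the singular Manakov flows of
\cite{DGJ1}. The symmetric rigid body with mass tensor $B$ has the energy
$\frac12\sum_{i<j}M_{ij}^2/(b_i+b_j)$. Here $A=B^2$ and $\mathcal H_K$ is
a Casimir function of $\mathfrak k$, so the whole complete set
$\mathcal L+\mathcal K$ is conserved. For $r=2$ and $H=SO(k_1)$ we obtain
the family of metrics on Stiefel manifolds that contains the Einstein
metrics on these manifolds discussed in \cite[Section 4]{DGJ1}.

\end{document}
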